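\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\sG{\mathsf{G}}
\newcommand\sF{\mathsf{F}}
\newcommand\OB{\mathcal{OB}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\GL{\mathrm{GL}}
\newcommand\op{\mathrm{op}}
\newcommand\ev{\mathrm{ev}}
\newcommand\inv{\diamond}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
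\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Diagrammatics for supergroups over hereditary superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samchuck-Schnarch and Savage proved that the incarnation superfunctor from their oriented Brauer supercategory to $\fgl(m|n,A)$-supermodules is full when $A$ is a central real division superalgebra. We show that, for any finite-dimensional superalgebra $A$ over a field of characteristic zero and any fixed $m,n\ge1$, this superfunctor is full if and only if $A$ is hereditary. We then give generators for its kernel. When $mn=0$, we decide fullness for superalgebras that are self-injective, local, or of finite global dimension. We also prove that the unoriented incarnation superfunctor is full for all semisimple involutive superalgebras, with a converse for purely even Frobenius algebras. One consequence is that Vust's theorem fails for principal nilpotent elements of $\fgl(l|l)$, $l\ge2$.
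\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schur--Weyl duality, the first fundamental theorem of invariant theory, and the fullness of the functor from the oriented Brauer category to representations of a general linear group are three forms of one statement. All three make sense when the matrix entries are taken from an associative superalgebra $A$. Decorating strands by elements of $A$ gives a monoidal supercategory $\OB_\kk(A^\op;m-n)$ and an \emph{oriented incarnation superfunctor}
\[
\sG_{m|n}\colon\OB_\kk(A^\op;m-n)\to\fgl(m|n,A)\text{-smod}_\kk,
\]
whose generating object is sent to $V=A^{m|n}$; see \cite{MS23,SSS}. This superfunctor is full exactly when the wreath product $A^{\otimes r}\rtimes\fS_r$ provides all $\fgl(m|n,A)$-endomorphisms of $V^{\otimes r}$, for every $r$.

Samchuck-Schnarch and Savage \cite[Th.~6.10]{SSS} proved fullness for the eight central real division superalgebras. They also proved fullness of an \emph{unoriented} incarnation superfunctor $\sF_\Phi$, attached to a form $\Phi$, for the involutive real division superalgebras \cite[Th.~10.5]{SSS}. For $n=0$, Davidson, Kujawa, Muth and Zhu \cite{DKMZ} observed that the double centralizer theorem handles all semisimple superalgebras over an algebraically closed field of characteristic zero, and they asked for which $A$ the duality holds. It holds for arbitrary $A$ in degrees $r\le m$; see \cite{EK17,GK25}. For $n=0$ and $A=\kk[x]/(x^l)$, it holds in all degrees by Vust's theorem \cite[\S6]{KP79}.

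Let $\kk$ be a field of characteristic zero, and let $A$ be any finite-dimensional $\kk$-superalgebra. Our first main result (Theorem~\ref{main}) is that, for each pair $m,n\ge1$,
\[
\sG_{m|n}\text{ is full}\iff A\text{ is hereditary}.
\]
For a Frobenius superalgebra, fullness is therefore equivalent to semisimplicity. When the superfunctor is full, its kernel is generated by one explicit idempotent for each simple factor of $A/\rad A$ (Theorem~\ref{kernel}). This includes the oriented half of the second fundamental theorem for real supergroups, which was left open in \cite{SSS}.

The condition $m,n\ge1$ matters, as Vust's theorem shows. For $mn=0$, we decide fullness whenever $A$ is self-injective, local, or of finite global dimension (Theorem~\ref{even}). This answers the question of \cite{DKMZ} for these classes, which include all Frobenius superalgebras.

Our second main result (Theorem~\ref{unoriented}) is that $\sF_\Phi$ is full for every semisimple involutive superalgebra. Among purely even Frobenius algebras, the semisimple ones are the only ones for which it is full for all $\Phi$.

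Most of the work lies in showing that fullness forces $A$ to be hereditary. Following the idea behind the proof of Vust's theorem in \cite{KP79}, we compare functions on the orbit of $V$ in the space of module structures with functions on its closure. Fullness implies that the boundary of the underlying even orbit has codimension at least two. Two dimension counts then reduce the problem to $\kk[x]/(x^l)$ and its Clifford analogues. We exclude the former by exhibiting a function with a pole, and the latter by computing a group $\Ext^2$. The nearest geometric result that we know is the theorem of Loc and Zwara \cite{LoZ}, which characterizes smooth orbit closures in terms of hereditary algebras.

The case $A=\kk[x]/(x^l)$, $m=n=1$, contradicts the super Vust theorem of \cite{CSZ} for $\fgl(l|l)$. We discuss this in Remark~\ref{vust}.

\subsection*{Further directions}

Two classifications remain incomplete. For $mn=0$ and general $A$, we obtain only the necessary conditions of Section~\ref{sec:orbits} and Proposition~\ref{corners}. In the unoriented setting, we do not prove a converse for superalgebras with nonzero odd part, and we do not study the kernel.

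\section{Superalgebras and incarnation superfunctors}

In this section, we fix conventions and record some reductions. Throughout the paper, $\kk$ has characteristic zero, and superalgebras and supermodules are finite dimensional.

\subsection{Supermodules}

An \emph{$A$-module} is a right $A$-supermodule. With even maps, these form an abelian category, equivalent to the category of modules over the ordinary algebra $A\rtimes\mathbb{Z}_2$. The words simple, projective, summand, top and isomorphic refer to this category, as do $\Hom$, $\End$ and $\Ext$ without a subscript. With a subscript, as in $\Hom_A$, both parities are included. We write $\Pi$ for the parity shift and $P_L$ for the projective cover of a simple module $L$.

The superalgebra $A$ is \emph{hereditary} if submodules of projective modules are projective. Equivalently, $\rad(eA)$ is projective for all primitive even idempotents $e$. It is \emph{local} if $A/\rad A$ is a division superalgebra. Over an algebraically closed field, the division superalgebras are $\kk$ and $\Cl=\kk\oplus\kk\varepsilon$, where $\varepsilon$ is odd and $\varepsilon^2=1$. The radical has a complementary subalgebra that is stable under any given finite group of automorphisms and anti-automorphisms \cite{Taf57}. In particular, it has a graded one.

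\subsection{The oriented superfunctor}

For an $A$-module $V$, let $\fg_V$ be the Lie superalgebra $\End_A(V)$, and let
\[
\sG_V\colon\OB_\kk(A^\op)\to\fg_V\text{-smod}_\kk
\]
be the superfunctor of \cite[Th.~6.1]{SSS}. It sends $\uparrow$ and $\downarrow$ to $V$ and $V^*$, crossings to signed flips, cups and caps to coevaluation and evaluation, and tokens to the action of $A$. Morphism spaces are spanned by matchings with one token on each strand, together with bubbles, which are sent to scalars. For $V=A^{m|n}$, the superfunctor $\sG_V$ induces $\sG_{m|n}$.

A \emph{mixed tensor module} is a finite direct sum of parity shifts of modules $V^{\otimes r}\otimes(V^*)^{\otimes s}$. By rigidity, $\sG_V$ is full if and only if all $\fg_V$-invariants of mixed tensor modules are linear combinations of images of diagrams. Set $W_r=A^{\otimes r}\rtimes\fS_r$. The next lemma is well known; compare \cite{EK17,DKMZ}.

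\begin{lem}\label{double}
The superfunctor $\sG_V$ is full if and only if, for every $r$, the image of $W_r$ in $\End_\kk(V^{\otimes r})$ equals its double centralizer. In particular, $\sG_V$ is full whenever $A$ is semisimple.
\end{lem}

\begin{proof}
The identity of $V$ acts on $V^{\otimes r}\otimes(V^*)^{\otimes s}$ by $r-s$, so only the case $r=s$ matters. The centralizer of $W_r$ is $(\End_A(V)^{\otimes r})^{\fS_r}$. By induction on the number of tensor factors different from $1$, it is generated by the elements $\sum_i1^{\otimes(i-1)}\otimes y\otimes1^{\otimes(r-i)}$, $y\in\fg_V$. So the double centralizer is $\End_{\fg_V}(V^{\otimes r})$. If $A$ is semisimple, then so is $W_r$, and the double centralizer theorem applies.
\end{proof}

\begin{lem}\label{reduce}
\begin{enumerate}
\item Fullness of $\sG_V$ is preserved and reflected by field extensions.
\item If $A=A'\times A''$ and $V=V'\oplus V''$, then $\sG_V$ is full if and only if $\sG_{V'}$ and $\sG_{V''}$ are.
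\item If $A=A'\otimes\End_\kk(E)$, $E\ne0$, and $V=V'\otimes E^*$, then $\sG_V$ is full if and only if $\sG_{V'}$ is.
\item If $\sG_V$ is full and $e$ is an even idempotent, then the superfunctor $\sG_{Ve}$ for $eAe$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
Both the invariants and the span of the diagrams commute with field extension. In (b), both factor over $V'$ and $V''$. In (c), both are obtained from the corresponding spaces for $V'$ by tensoring with the full mixed tensor space of $E$. For (d), note that $\fg_V$ acts on $Ve$ through $\fg_{Ve}$. Hence a $\fg_{Ve}$-invariant is a $\fg_V$-invariant, and so is a combination of diagrams. Adding a token $e$ at each endpoint fixes the invariant and replaces each token $a$ on an open strand by $eae$.
\end{proof}

Since $\kk$ is perfect, radicals commute with field extension, and so being hereditary or semisimple is also unaffected by it. \emph{In all the proofs below, we may therefore assume that $\kk$ is algebraically closed.}

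\section{Hereditary superalgebras}

In this section, we prove fullness for hereditary superalgebras and compute the kernel. Let $A$ be hereditary. Choose a graded complement $S$ to $\rad A$, and a graded $S$-bimodule complement $M$ to $\rad^2A$ in $\rad A$. Since $\rad A$ is projective, the projective cover $M\otimes_SA\to\rad A$ is an isomorphism. Thus $A$ is the tensor algebra of $M$ over $S$.

\subsection{Fullness}

\begin{prop}\label{hereditary}
Suppose that $A$ is hereditary, $V$ is projective, and every composition factor of $V$ occurs in $\tp V$. Then $\sG_V$ is full.
\end{prop}

\begin{proof}
Consider the algebraic supergroup $G=\Aut_S(V)$ acting on the affine superspace
\[
X=\Hom_S(V\otimes_SM,V)
\]
of $A$-module structures extending the action of $S$. Let $\rho\in X_0$ be the given structure, with stabilizer $H=\Aut_A(V)$. The resolution
\[
0\to V\otimes_SM\otimes_SA\to V\otimes_SA\to V\to0
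\]
identifies the cokernel of the differential $\End_S(V)\to X$ of the orbit map with $\Ext^1_A(V,V)=0$. Hence $G/H$ is an open subsuperscheme of $X$.

A point of $X_0$ lies in this orbit exactly when the map $V\otimes_SM\to V$ is injective. Indeed, the cokernel is then isomorphic to $\tp V$, so the module is a quotient of $V$ of the same dimension. Let $a_L$ and $t_L$ be the multiplicities of a simple module $L$ in $\rad V$ and $\tp V$. Then
\[
X_0=\prod_L\Hom(\kk^{a_L},\kk^{a_L+t_L}).
\]
If $a_L\ge1$, the noninjective maps in the factor indexed by $L$ have codimension $t_L+1\ge2$. The structure sheaf of $X$ is free over that of $X_0$, so every function on $G/H$ extends to $X$.

Let $v$ be an even $\fg_V$-invariant of a mixed tensor module $T$. The even part of $H$ is connected, so $v$ is $H$-invariant. The map $g\mapsto gv$ therefore extends to a $G$-equivariant polynomial map $F\colon X\to T$ with $F(\rho)=v$. Since $S$ is separable, $X$ is a $G$-summand of $\Hom_\kk(M,\End_\kk(V))$. Polarizing the degree $D$ part of $F$ thus gives a $G$-invariant of
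\[
T\otimes(V\otimes V^*)^{\otimes D}\otimes M^{\otimes D}.
\]
By Lemma~\ref{double} for $S$, it is a combination of diagrams with tokens in $S$, with coefficients in $M^{\otimes D}$. Evaluation at $\rho$ closes the $D$ additional pairs of endpoints using tokens from $M$. So $v$ is in the image of $\sG_V$.
\end{proof}

\subsection{The kernel}

Write $S=S_1\times\dots\times S_c$, with each $S_i$ simple, and let $1_i$ be the identity of $S_i$. Let $r_i$ be the least $r$ for which $S_i^{\otimes r}\rtimes\fS_r$ does not act faithfully on $(V1_i)^{\otimes r}$. Let $z_i$ be the central idempotent generating the annihilator in this degree, viewed as an endomorphism of $\uparrow^{\otimes r_i}$.

These idempotents are described by Schur--Sergeev duality \cite[Ch.~3]{CW12}. Suppose $\kk$ is algebraically closed. If $\End_{S_i}(V1_i)=\fgl(p|q)$, the simple modules of the wreath product are indexed by partitions. Those missing from tensor space are the ones containing the rectangle $\mu_i$ with $p+1$ rows and $q+1$ columns. If $\End_{S_i}(V1_i)=\mathfrak{q}(p)$, they are indexed by strict partitions, and those missing are the ones containing $\mu_i=(p+1,p,\dots,1)$. Thus $r_i=|\mu_i|$, and $z_i$ is the central idempotent of $\mu_i$. Over a general field, $z_i$ is the sum of these idempotents over the Galois conjugate factors of $S_i\otimes\bar\kk$.

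\begin{theo}\label{kernel}
Suppose that $A$ and $V=A^{m|n}$ satisfy the hypotheses of Proposition~\ref{hereditary}. Then the kernel of $\sG_{m|n}$ is the tensor ideal generated by $z_1,\dots,z_c$.
\end{theo}

\begin{proof}
First consider diagrams with tokens in $S$, with bubbles evaluated on $V$. After bending strands, every nonzero morphism space is a quotient of some $S^{\otimes r}\rtimes\fS_r$. The simple modules of this semisimple superalgebra are indexed by tuples of partitions or strict partitions, one for each $S_i$. The annihilator of $V^{\otimes r}$ is the sum of the blocks whose $i$-th entry contains $\mu_i$ for some $i$. By the branching rule, $z_i\otimes1^{\otimes(r-r_i)}$ acts nontrivially on such a block, and so the ideal it generates contains that block. Hence the $z_i$ generate the kernel for $S$.

Now let $f$ be in the kernel for $A$. We may assume that its source is the unit object and that it has no bubbles. Write $f=\sum_Df_D$, where $f_D$ involves $D$ tokens from $M$. Interpreting these tokens at a variable point of $X$ gives an equivariant polynomial map $F=\sum_DF_D$ with $F(\rho)=0$. Since the orbit of $\rho$ is open, every $F_D$ is zero.

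Cut $f_D$ at its $D$ tokens from $M$. This gives a combination $\tilde f_D$ of diagrams with tokens in $S$, with coefficients in $M^{\otimes D}$. Symmetrize over the $D$ cuts, and apply the separability idempotent of $S$ on both sides of each cut. Neither operation changes the morphism $f_D$ obtained by closing the cuts again. The image of $\tilde f_D$ is now the polarization of $F_D$, which is zero. So $\tilde f_D$, and hence $f_D$, is in the tensor ideal generated by the $z_i$.
\end{proof}

\begin{eg}
Let $A$ be one of the ten real division superalgebras, in the notation of \cite[\S4]{SSS}, and put $N=m+n$. The complexifications listed there show that the kernel is generated by a single idempotent on $r$ strands, where $r$ is as follows.
\[
\begin{array}{ll}
\mathbb{R},\ \mathbb{C}: & (m+1)(n+1),\\
\mathbb{H}: & (2m+1)(2n+1),\\
\Cl_1(\mathbb{R}),\ \Cl_7(\mathbb{R}),\ \Cl(\mathbb{C}): & (N+1)(N+2)/2,\\
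\Cl_2(\mathbb{R}),\ \Cl_6(\mathbb{R}): & (N+1)^2,\\
\Cl_3(\mathbb{R}),\ \Cl_5(\mathbb{R}): & (N+1)(2N+1).
\end{array}
\]
\end{eg}

\section{Orbit closures}\label{sec:orbits}

In this section, we derive geometric consequences of fullness. The field $\kk$ is algebraically closed.

\subsection{Saturated points}

Let $G=\GL(V)$, with even subgroup $G_\ev=\GL(V_0)\times\GL(V_1)$. Let $X$ be a $G$-supermodule, viewed as an affine superspace. Fix $\rho\in X_0$, with stabilizer $H$, and put $O=G_\ev\rho$. We call $\rho$ \emph{saturated} if every even $H$-invariant of every mixed tensor module $T$ is the value at $\rho$ of a $G$-equivariant polynomial map $X\to T$.

The image of a diagram depends polynomially and equivariantly on the action of its tokens. Thus, if $\sG_V$ is full, the action of $A$ is a saturated point of $X=\Hom_\kk(A,\End_\kk(V))$.

We use the following description of homogeneous superspaces \cite[\S4]{MT}. The quotient $G/H$ is a smooth superscheme with underlying variety $O$ and global functions $\kk[G]^H$. If $\mathcal N$ is the ideal of its structure sheaf generated by odd elements, then $\bigoplus_i\mathcal N^i/\mathcal N^{i+1}$ is the exterior algebra of the vector bundle on $O$ associated to $\big((\operatorname{Lie}G)_1/(\operatorname{Lie}H)_1\big)^*$.

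\begin{lem}\label{saturated}
Suppose $\rho$ is saturated. Then
\begin{enumerate}
\item every $f\in\kk[G]^H$ has the form $f(g)=F(g\rho)$, with $F\in\kk[X]$;
\item $\overline O\setminus O$ has codimension at least two in $\overline O$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We first check that every $G$-supermodule $Z$ embeds in a mixed tensor module. Let $V$ have dimension $p|q$, and let $P$ be the summand of $V^{\otimes pq}$ indexed by the rectangle with $p$ rows and $q$ columns. It is simple and typical, hence projective and injective \cite{Kac78}. Since $V$ is faithful, $Z$ is a subquotient of a mixed tensor module $T$. The subquotient $Z\otimes P\otimes P^*$ of $T\otimes P\otimes P^*$ is then a summand, because tensoring with $P$ makes every module projective and injective. It contains $Z$, as required.

Now let $Z\subseteq\kk[G]$ be generated by a homogeneous $f\in\kk[G]^H$ under right translation. Embed $Z$, or $\Pi Z$ if $f$ is odd, in a mixed tensor module $T$. Let $v$ be the image of $f$, and extend evaluation at the identity to a linear functional $\varphi$ on $T$. Then $f(g)=\varphi(gv)$. Since $v=D(\rho)$ for an equivariant polynomial map $D$, we have $f(g)=\varphi(D(g\rho))$.

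(b) The last nonzero power of $\mathcal N$ is a line bundle $\mathcal L$ on $O$. Its global sections form an ideal of $\kk[G]^H$ that is killed by all odd elements. By (a), $\kk[G]^H$ is a quotient of the Noetherian superalgebra $\kk[X]$. Hence $\Gamma(O,\mathcal L)$ is a finitely generated $\kk[\overline O]$-module. Since $O$ is quasi-affine, $\mathcal L$ has a nonzero section, and multiplication by it embeds $\kk[O]$ in $\Gamma(O,\mathcal L)$. So $\kk[O]$ is finite over $\kk[\overline O]$.

It follows that $\kk[O]=\kk[Y]$, where $Y\supseteq O$ is the normalization of $\overline O$. If $Y\setminus O$ contained a prime divisor, then, $Y$ being normal and affine, some nonregular rational function would have poles only along that divisor. This is impossible.
\end{proof}

\subsection{Divisors in the boundary}

We now take $\rho$ to be the action of $A$, so that $O$ is the set of module structures on the superspace $V$ that are isomorphic to $V$. We say that $V$ has \emph{small boundary} if $\overline O\setminus O$ has codimension at least two in $\overline O$. By Lemma~\ref{saturated}, this holds when $\sG_V$ is full.

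For a set $\Sigma$ of simple modules, the \emph{trace} of $\Sigma$ in a module is the sum of the images of all maps from the $P_L$, $L\in\Sigma$. Its top involves only elements of $\Sigma$, and the quotient by it has no composition factor in $\Sigma$. Algebras in which traces in projective modules are projective have been studied in \cite{CMMP}.

\begin{lem}\label{trace}
Suppose $V$ is projective with small boundary, and let $K$ be the trace of $\Sigma$ in $V$. Then every indecomposable summand of $K$ is isomorphic to a summand of $V$.
\end{lem}

\begin{proof}
Put $N=V/K$, and split $V=K\oplus N$ as a superspace. Let $Z$ be the vector space of block triangular module structures inducing the given structures on the submodule $K$ and the quotient $N$. It maps linearly onto
\[
\Ext^1(N,K)=\End(K)/I,
\]
where $I$ consists of the restrictions of maps $V\to K$. The class of $\xi\in\End(K)$ is the pushout $E_\xi$ of $V$ along $\xi$. We have $E_\xi\cong V$ for invertible $\xi$, and so $Z\subseteq\overline O$. In every member of $Z$, the trace of $\Sigma$ is $K$.

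Suppose an indecomposable summand $K_1$ of $K$ is not a summand of $V$. Let $\Delta(\xi)$ be the determinant of $\xi$ on the multiplicity space of $K_1$ in $K$. Elements of $I$ act by zero on this space, so $\Delta$ defines a nonconstant polynomial on $Z$.

We claim that $E_\xi\cong V$ implies $\Delta(\xi)\ne0$. Compose the canonical map $V\to E_\xi$ with an isomorphism $\alpha\colon E_\xi\to V$. The resulting endomorphism $\beta$ of $V$ restricts to $\alpha\xi$ on $K$ and induces an automorphism of $N$. The ring homomorphism $\End(V)\to\End(N)$ is surjective, so this automorphism lifts to an automorphism $\gamma$ of $V$. Since $\beta-\gamma$ has image in $K$, we get $\Delta(\alpha|_K)\Delta(\xi)=\Delta(\gamma|_K)\ne0$. This proves the claim.

Thus $Z\setminus O$ contains a hypersurface. Let $\mathcal P\subseteq G_\ev$ be the group of elements preserving $K$ and inducing module automorphisms of $K$ and $N$. The map $G_\ev\times^{\mathcal P}Z\to\overline O$ is injective, since isomorphisms preserve traces, and its image contains $O$. The image of $G_\ev\times^{\mathcal P}(Z\setminus O)$ therefore has codimension one. This contradicts the hypothesis.
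\end{proof}

\begin{lem}\label{uniserial}
Suppose $V$ is projective with small boundary, and let $L\subseteq\rad V$ be a simple submodule. Then $P_L$ is uniserial, and all of its composition factors are isomorphic to $L$.
\end{lem}

\begin{proof}
Put $N=V/L$. The module $E_0=N\oplus L$ lies in $\overline O$. Every map $V\to L$ kills $L$, so $\Ext^1(N,L)\cong\End(L)=\kk$. Put $h=\dim\Hom(N,L)$.

Let $\mathcal Q$ be the variety of pairs $(E,E')$, where $E\in\overline O$ and $E'\subseteq E$ is a submodule with the same even and odd dimensions as $N$. We use the usual obstruction estimate for relative Quot schemes, whose proof in this setting is as follows. Let $C^i$ be the space of even linear maps $N\otimes A^{\otimes i}\to L$. These spaces form the bar complex computing $\Ext^\bullet(N,L)$. Let $Z^1\subseteq C^1$ be the cocycles.

Near $(E_0,N)$, a subspace $E'$ is the graph of some $\varphi\in C^0$. It is a submodule exactly when an off-diagonal block $c(E,\varphi)\in C^1$ of the action vanishes. Associativity gives $\partial_{E,\varphi}\,c(E,\varphi)=0$, where $\partial_{E,\varphi}\colon C^1\to C^2$ is built from the diagonal blocks and equals the bar differential at $(E_0,0)$. Near this point, $\partial_{E,\varphi}$ is injective on a fixed complement of $Z^1$. Hence $c(E,\varphi)$ vanishes as soon as its component in $Z^1$ does. So an irreducible component $\mathcal Q'$ of $\mathcal Q$ through $(E_0,N)$ has dimension at least
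\[
\dim\overline O+\dim C^0-\dim Z^1=\dim\overline O+h-1.
\]

The fibre over $E_0$ has tangent space $\Hom(N,L)$ at $N$. Thus the image of $\mathcal Q'$ in $\overline O$ has codimension at most one, and so it meets $O$. For a general $(E,E')\in\mathcal Q'$, we therefore have $E\cong V$. We also have $E/E'\cong L$, since composition multiplicities are constant in connected families. By semicontinuity, $\tp E'$ is a summand of $\tp N=\tp V$.

We can thus write $V\cong P_L\oplus V'$ and $E'\cong\rad P_L\oplus V'$. Comparing tops shows that $\rad P_L$ is a quotient of $P_L$. By induction, so is every $\rad^iP_L$, and the lemma follows.
\end{proof}

\section{Truncated polynomial superalgebras}

In this section, we exclude two families of local superalgebras that the preceding lemmas do not rule out. The field $\kk$ is algebraically closed.

\subsection{General linear case}

Let $G=\GL(V)$, $\rho$ and $H$ be as in Section~\ref{sec:orbits}. Assume that $H$ contains the torus acting by $c$ on $V_0$ and by $c^{-1}$ on $V_1$. Put
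\[
\fg^+=\Hom_\kk(V_0,V_1),\qquad\fg^-=\Hom_\kk(V_1,V_0),\qquad\fh^\pm=\fg^\pm\cap\operatorname{Lie}H,
\]
and $d=\dim\fg^+/\fh^+$. Choose a nonzero $\delta\in\Lambda^d(\fg^+/\fh^+)^*$, viewed as a function on the purely odd superspace $\fg^+$.

\begin{lem}\label{top}
Suppose $\psi\in\kk[G_\ev]$ satisfies $\psi(gh)=\psi(g)\det(\Ad h|_{\fg^+/\fh^+})$ for $h\in H_\ev$. Then there exists $s\in\kk[G]^H$ such that
\[
s\big(g(1+\xi)\big)=\psi(g)\delta(\xi)
\]
for all points $g$ of $G_\ev$ and $\xi$ of $\fg^+$.
\end{lem}

\begin{proof}
The torus is central in $G_\ev$ and lies in $H$. So it acts trivially on $O$ and grades the structure sheaf of $G/H$. The associated graded sheaf for the $\mathcal N$-adic filtration is $\Lambda\mathcal E^+\otimes\Lambda\mathcal E^-$, where $\mathcal E^\pm$ is the bundle associated to $(\fg^\pm/\fh^\pm)^*$. The bundles $\mathcal E^\pm$ have opposite nonzero weights, so the weight of $\Lambda^d\mathcal E^+$ occurs in no other summand. The corresponding weight component of the structure sheaf itself is therefore $\Lambda^d\mathcal E^+$.

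Let $s$ be the function given by the section $\psi\delta$ of this line bundle. Because of its weight, $s(g(1+\xi))$ is homogeneous of degree $d$ in $\xi$. Hence it equals its leading term $\psi(g)\delta(\xi)$.
\end{proof}

\begin{prop}\label{typeM}
Let $A=\kk[x]/(x^l)$ be purely even, with $l\ge2$. If $p,q\ge1$, then $\sG_{p|q}$ is not full.
\end{prop}

\begin{proof}
Let $V=A^{p|q}$, and let $\rho$ be the action of $A$. Define $\lambda(t)\in G_\ev$ by $ex^i\mapsto t^{2i-l+1}ex^i$, for $e$ in the standard $A$-basis of $V$. Then $\lambda x\lambda^{-1}=t^2x$, and $\lambda$ has determinant one on $V_0$ and on $V_1$. So the weights of $\lambda$ on $\fg^+$ sum to zero. We have
\[
\fh^+=\Hom_A(V_0,V_1)=\bigoplus_{j=0}^{l-1}\fh_j^+,
\]
where $\fh_j^+$ has weight $2j$ and dimension $pq$. Thus $d=l(l-1)pq$. Lemma~\ref{top} applies with
\[
\psi(g_0,g_1)=\big(\det(g_1)^p\det(g_0)^{-q}\big)^{l-1},
\]
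and $\psi(\lambda)=1$. Let $s$ be the resulting function.

Choose weight vectors $E_1,\dots,E_d$ spanning a complement of $\fh^+$ in $\fg^+$. Their weights sum to $-\sum_j2j\dim\fh_j^+$. Over $\kk[t^{\pm1}]\otimes\Lambda(\theta_1,\dots,\theta_d)$, put
\[
\xi=t^{-2}\sum_i\theta_iE_i,\qquad g=(1+\xi)\lambda(t).
\]
Since $\xi^2=\xi x\xi=0$, we have
\[
gxg^{-1}=t^2x+t^2(\xi x-x\xi),
\]
which is polynomial in $t$. So $g\rho$ is polynomial in $t$. On the other hand, $s(g)=\psi(\lambda)\delta(\lambda^{-1}\xi\lambda)$ is a nonzero scalar multiple of $t^w\theta_1\cdots\theta_d$, where
\begin{equation}\label{pole}
w=-2d+\sum_j2j\dim\fh_j^+=-l(l-1)pq<0.
\end{equation}
Thus $s(g)$ is not a polynomial function of $g\rho$. By Lemma~\ref{saturated}(a), $\sG_{p|q}$ is not full.
\end{proof}

\begin{rem}\label{vust}
For $p=q=1$, the operator $x$ is a principal nilpotent element of $\fgl(l|l)$, with centralizer $\fgl(1|1,A)$. So, for some $r$, the endomorphisms of $V^{\otimes r}$ commuting with this centralizer are not generated by $\fS_r$ and the operators $x$ on the tensor factors. This contradicts the super Vust theorem of \cite{CSZ} in the case of $\fgl(l|l)$, $l\ge2$. The proof there uses a lemma asserting that a nilpotent orbit of the supergroup and its closure have the same functions, and $s$ is a counterexample to that lemma. Our construction was suggested by the exceptional vector fields on the super Grassmannian $\mathrm{Gr}_{2|2,1|1}$; see \cite{Vis} and the references there.
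\end{rem}

\subsection{Isomeric case}

Let $R_r=\Cl^{\otimes r}\rtimes\fS_r$ be the Sergeev superalgebra. We use the following facts from \cite[Ch.~3]{CW12} and \cite[Part~II]{Kle05}.
\begin{itemize}
\item The superalgebra $R_r$ is semisimple. Up to parity, its simple modules $D^\mu$ are indexed by the strict partitions $\mu$ of $r$.
\item If $\mu$ has $k$ parts, then $\End_{R_r}(D^\mu)$ has dimension $1$ for $k$ even and $2$ for $k$ odd. Also $\dim D^\mu=2^{r-\lfloor k/2\rfloor}g_\mu$, where $g_\mu$ counts standard shifted tableaux.
\item The restriction of $D^\mu$ to $R_{r-1}$ involves only strict partitions obtained by removing a box.
\item The module $(\Cl^n)^{\otimes r}$ involves exactly the $D^\mu$ with $k\le n$.
\end{itemize}

\begin{prop}\label{typeQ}
Let $A=\Cl\otimes B$, where $B=\kk[x]/(x^l)$, $l\ge2$, and $x$ is either even or odd. If $n\ge1$, then $\sG_{n|0}$ is not full.
\end{prop}

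\begin{proof}
Put $r=(n+1)(n+2)/2$, $R=R_r$, and $W=W_r$. The superalgebra $W$ is Frobenius, and $W/\rad W=R$. In this proof, we work with left $W$-modules, apart from the projective right module
\[
Q=(A^n)^{\otimes r}=(\Cl^n)^{\otimes r}\otimes_RW.
\]
Up to parity, the only simple module killed by $Q\otimes_W-$ is $L=D^\mu$, where $\mu=(n+1,n,\dots,1)$. Put $\kappa=\dim\End_R(L)$. We first show that
\begin{equation}\label{exts}
\dim\Ext^1_W(L,L)=\kappa,\qquad\dim\Ext^2_W(L,L)>\kappa.
\end{equation}

The minimal free resolution $F$ of $\kk$ over $B$ has one generator in each degree. The complex $F^{\otimes r}\otimes L$ is a minimal projective resolution of $L$ over $W$. Up to parity, the generators of $F^{\otimes r}$ in degrees one and two form the $\fS_r$-modules
\[
\Ind_{\fS_{r-1}}^{\fS_r}\kk\qquad\text{and}\qquad\Ind_{\fS_{r-1}}^{\fS_r}\kk\ \oplus\ \Ind_{\fS_{r-2}\times\fS_2}^{\fS_r}\chi,
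\]
where $\chi$ is the trivial or the sign character of $\fS_2$. Put $R'=R_{r-1}\otimes\Cl$ and $R''=R_{r-2}\otimes R_2$. By Frobenius reciprocity, up to parity,
\[
\Ext^1_W(L,L)\cong\End_{R'}(L),\qquad\Ext^2_W(L,L)\cong\End_{R'}(L)\oplus\Hom_{R''}(\chi\otimes L,L).
\]

Only one box can be removed from $\mu$. The result $\mu'$ has $n$ parts, and $g_{\mu'}=g_\mu$. The simple $R'$-module associated to $\mu'$ has dimension $2^{r-\lfloor(n+1)/2\rfloor}g_\mu=\dim L$. Its endomorphism superalgebra has dimension $2$ for $n$ even and $1$ for $n$ odd. So $L$ is simple over $R'$, and $\dim\End_{R'}(L)=\kappa$.

The space $\Hom_{R''}(\chi\otimes L,L)$ contains the identity if $\chi$ is trivial. Otherwise, let $\tau$ be the transposition of $r-1$ and $r$. The odd invertible element $(\varepsilon_{r-1}-\varepsilon_r)\tau$ supercommutes with $\Cl^{\otimes r}$ and $\fS_{r-2}$, and it anticommutes with $\tau$. It therefore gives a nonzero element of this space. This proves \eqref{exts}.

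Now suppose that $\sG_{n|0}$ is full. Put $\mathcal A=\End_W(Q)$ and $C=\Hom_{\mathcal A}(Q,Q)$. By Lemma~\ref{double}, the map $W\to C$ is surjective. Its kernel $I$ is the largest submodule of $W$ lying in the Serre subcategory $\mathcal C$ generated by $L$ and $\Pi L$. Since $W$ is self-injective, $I$ is a nonzero injective object of $\mathcal C$.

If $Y$ is an extension of $L$ or $\Pi L$ by $C$, then $Q\otimes_WC\to Q\otimes_WY$ is an isomorphism. Since $\Hom_{\mathcal A}(Q,-)$ is right adjoint to $Q\otimes_W-$, this gives a retraction $Y\to C$. Hence
\[
\Ext^2_W(L,I)\cong\Ext^1_W(L,C)=0.
\]
After a parity shift if necessary, an indecomposable summand $J$ of $I$ has socle $L$. Both $\Ext^1_W(L,J)$ and $\Ext^2_W(L,J)$ vanish, and so
\[
\Ext^2_W(L,L)\cong\Ext^1_W(L,J/L).
\]
By the first part of \eqref{exts}, each vertex of the quiver of $\mathcal C$ has exactly one incoming and one outgoing arrow. So the indecomposable injectives of $\mathcal C$ are uniserial. Thus $J/L$ embeds in one of them with uniserial cokernel, which gives $\dim\Ext^1_W(L,J/L)\le\kappa$. This contradicts \eqref{exts}.
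\end{proof}

\section{Oriented fullness}

In this section, we combine the preceding results to prove our first main theorem and its counterpart for $mn=0$.

\begin{prop}\label{corners}
Suppose $\kk$ is algebraically closed, $V=A^{m|n}$ with $m+n\ge1$, and $\sG_V$ is full. Then, for every primitive even idempotent $e$, the $eAe$-module $Ve$ is free, and one of the following holds:
\begin{enumerate}
\item $eAe$ is a division superalgebra;
\item $eAe\cong\kk[x]/(x^l)$ is purely even, $l\ge2$, and $Ve$ is purely even or purely odd.
\end{enumerate}
If (a) holds for all $e$, then $A$ is hereditary.
\end{prop}

\begin{proof}
Let $L=\tp(eA)$. The trace of $\{L,\Pi L\}$ in $V$ is $VeA$. By Lemmas~\ref{saturated} and~\ref{trace}, it is projective, hence a direct sum of copies of $eA$ and $\Pi eA$. So $Ve=(VeA)e$ is a nonzero free module over the local superalgebra $A'=eAe$. By Lemma~\ref{reduce}(d), $\sG_{Ve}$ is full.

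Suppose $\rad A'\ne0$. Applying Lemma~\ref{uniserial} to $Ve$ shows that $A'$ is a uniserial $A'$-module with isomorphic composition factors. If $A'/\rad A'=\kk$, then $A'$ is purely even, and so $A'\cong\kk[x]/(x^l)$. Proposition~\ref{typeM} then gives (b). If $A'/\rad A'=\Cl$, then $A'=\Cl\otimes B$, where $B$ is the supercentralizer of a complement to the radical. Here $B/\rad B=\kk$ and $\dim\rad B/\rad^2B=1$. So $B\cong\kk[x]/(x^l)$, with $x$ homogeneous. Since $A'\cong\Pi A'$, this contradicts Proposition~\ref{typeQ}.

Finally, suppose (a) holds for all $e$. Then neither $L$ nor $\Pi L$ is a composition factor of $\rad(eA)$. Hence $\rad(eA)$ is the trace in $eA$ of the set of all other simple modules. Up to parity, it is a summand of the trace of this set in $V$. By Lemma~\ref{trace}, it is projective.
\end{proof}

\begin{theo}\label{main}
Let $A$ be a finite-dimensional superalgebra over a field of characteristic zero, and fix $m,n\ge1$. Then $\sG_{m|n}$ is full if and only if $A$ is hereditary.
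\end{theo}

\begin{proof}
Every simple module occurs in the top of $V=A^{m|n}$. So Proposition~\ref{hereditary} gives fullness when $A$ is hereditary. Conversely, $Ve$ has nonzero even and odd parts for every primitive even idempotent $e$. Case (b) of Proposition~\ref{corners} therefore cannot occur, and so fullness implies that $A$ is hereditary.
\end{proof}

\begin{cor}
If $A$ is a Frobenius superalgebra and $m,n\ge1$, then $\sG_{m|n}$ is full if and only if $A$ is semisimple.
\end{cor}

\begin{proof}
If $A$ is hereditary and self-injective, then $\rad A$ is an injective submodule of $A$. It is thus a summand, hence zero.
\end{proof}

For the next result, we need Vust's theorem \cite[\S6]{KP79}: if $x$ is an endomorphism of an ordinary vector space $U$, then the operators on $U^{\otimes r}$ commuting with the centralizer of $x$ in $\GL(U)$ are generated by $\fS_r$ and $x\otimes1\otimes\dots\otimes1$. Since the centralizer is connected, it may be replaced by its Lie algebra.

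\begin{theo}\label{even}
Suppose $\kk$ is algebraically closed, $mn=0$, and $m+n\ge1$.
\begin{enumerate}
\item Let $A$ be self-injective, or a product of local superalgebras. Then $\sG_{m|n}$ is full if and only if $A$ is a product of simple superalgebras and purely even algebras $\Mat_a(\kk[x]/(x^l))$.
\item Let $A$ have finite global dimension. Then $\sG_{m|n}$ is full if and only if $A$ is hereditary and every composition factor of the module $A$ occurs in its top.
\end{enumerate}
\end{theo}

\begin{proof}
After a parity shift, we may assume $V=A^m$.

(a) The condition is sufficient by Vust's theorem and Lemmas~\ref{double} and~\ref{reduce}. Conversely, suppose $\sG_V$ is full. If $A$ is self-injective, then every simple module $L$ is, up to parity, a submodule of $V$. Either it is a summand, and so projective, or Lemma~\ref{uniserial} applies. In both cases, $L$ is the only composition factor of $P_L$.

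So, under either hypothesis, $A$ is a product of superalgebras $\Mat_{a|b}(eAe)$, with $e$ primitive. By Proposition~\ref{corners}, such a factor is either simple, or else $eAe\cong\kk[x]/(x^l)$ is purely even and $ab=0$.

(b) The condition is sufficient by Proposition~\ref{hereditary}. Conversely, suppose $\sG_V$ is full. Then $Ae$ is projective over $eAe$, by Proposition~\ref{corners}, so the exact functor $N\mapsto Ne$ preserves projectives. Hence $eAe$ has finite global dimension. This excludes case (b) of that proposition, and so $A$ is hereditary. If $L$ is a composition factor of $V$, then the trace of $\{L\}$ in $V$ is nonzero. By Lemma~\ref{trace}, $P_L$ is then a summand of $V$.
\end{proof}

\section{Unoriented fullness}

In this section, $(A,\inv)$ is an involutive superalgebra and $\Phi$ is a nondegenerate $(\nu,\inv)$-supersymmetric form of parity $\sigma$ on an $A$-module $V$, as in \cite[\S7]{SSS}. Let $G(\Phi)$ be the affine supergroup scheme of $A$-linear automorphisms preserving $\Phi$, and let
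\[
\sF_\Phi\colon\mathcal B^\sigma_\kk(A,\inv)\to G(\Phi)\text{-smod}_\kk
\]
be the superfunctor of \cite[Th.~10.1]{SSS}. Invariance always refers to the supergroup scheme, and not only to its $\kk$-points.

Call a multilinear form on $V$ \emph{elementary} if, up to a signed permutation of its arguments, it is a product of forms $(v,w)\mapsto\Phi(v,wa)$, $a\in A$. By rigidity, $\sF_\Phi$ is full if and only if every $G(\Phi)$-invariant multilinear form is a linear combination of elementary ones. As in Lemma~\ref{reduce}, we may extend scalars and treat the $\inv$-stable direct factors of $A$ separately. We use two further reductions.
\begin{enumerate}[label=(\roman*)]
\item Suppose $A=B\times B^\inv$, and let $U=V1_B$. Then $V\cong U\oplus\Pi^\sigma U^*$ and $G(\Phi)=\Aut_B(U)$. So $\sF_\Phi$ is full if and only if $\sG_U$ is.
\item Suppose $A=A'\otimes\End_\kk(E)$, with both factors stable under $\inv$. On the second factor, $\inv$ is the adjoint for a homogeneous nondegenerate supersymmetric or skew-supersymmetric form. Then $V=V'\otimes E^*$, the form $\Phi$ is the product of that form with a form $\Phi'$ on $V'$, and $G(\Phi)=G(\Phi')$. The invariant forms, and also the span of the elementary forms, are obtained from those for $V'$ by tensoring with all multilinear forms on $E^*$. So $\sF_\Phi$ is full if and only if $\sF_{\Phi'}$ is.
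\end{enumerate}

\begin{theo}\label{unoriented}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item If $A$ is semisimple, then $\sF_\Phi$ is full for all $V$ and $\Phi$.
\item If $A$ is a purely even Frobenius algebra that is not semisimple, then, for all sufficiently large $m$, there is an odd form $\Phi$ on $A^{m|m}$ such that $\sF_\Phi$ is not full.
\end{enumerate}
\end{theo}

\begin{proof}
(a) By (i) and Lemma~\ref{double}, we may assume that $A$ is simple. It cannot be $\Mat_a(\Cl)$. Indeed, we would then have $\varepsilon^\inv=c\varepsilon$ for a scalar $c$, with $c^2=1$ because $\inv$ is an involution, and $c^2=-1$ because $(\varepsilon^2)^\inv=-(\varepsilon^\inv)^2$. So $A=\End_\kk(E)$, and (ii) reduces us to $A=\kk$.

Now $G(\Phi)$ is an orthosymplectic or a periplectic supergroup. Its invariant multilinear forms are spanned by the products of $\Phi$ over perfect matchings, by the first fundamental theorems of \cite{LZ17,DLZ18}; see also \cite[Prop.~10.4]{SSS}. The split forms are defined over $\mathbb{Q}$, so these theorems hold over any algebraically closed field of characteristic zero.

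(b) Let $U=A^m$, and let $A$ act on $U^*$ through $\inv$. Since $A$ is Frobenius, $V=U\oplus\Pi U^*$ is isomorphic to $A^{m|m}$. Let $\Phi$ be the odd form given by the evaluation pairing, and suppose that $\sF_\Phi$ is full.

Let $\rho$ be the triple consisting of the action of $A$, the form $\Phi$, and its inverse. This is a saturated point of a $\GL(V)$-supermodule, with stabilizer $G(\Phi)$. On the closure of its even orbit, the pairing of $V_0$ with $V_1$ remains perfect, and the action on $V_1$ is determined by the action on $V_0$. This closure is therefore the product of the orbit closure of $U$ with the variety of perfect pairings. By Lemma~\ref{saturated}(b), $U$ has small boundary.

As in the proof of Theorem~\ref{even}(a), Lemma~\ref{uniserial} now shows that every indecomposable projective module is uniserial with isomorphic composition factors. So $A$ is a product of algebras $\Mat_a(\kk[x]/(x^l))$. Choose a factor $B$ with $l\ge2$. If $B^\inv\ne B$, then $V1_B\cong B^{m|m}$, and (i) contradicts Theorem~\ref{main}. If $B^\inv=B$, choose a $\inv$-stable complement to its radical. The centralizer of this complement is $\kk[x]/(x^l)$, and we may choose $x$ with $x^\inv=\pm x$. By (ii), after replacing $m$ by $am$, we may assume that $A=\kk[x]/(x^l)$.

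We now adapt the proof of Proposition~\ref{typeM}. Define $\lambda$ on $U$ as there, and on $\Pi U^*$ by duality, so that it fixes $\Phi$. The space $\fg^+$ consists of the bilinear forms on $U$. The elements $\xi$ for which $1+\xi$ fixes $\Phi$ form the subspace $\fs$ of symmetric or skew-symmetric forms, depending on $\nu$. The space $\fh^+$ consists of the $A$-linear elements of $\fs$. Thus
\[
\dim\fs=\tfrac12lm(lm\pm1),\qquad\dim\fh_j^+=\tfrac12m(m\pm1),\quad0\le j<l,
\]
where $\fh_j^+$ again has weight $2j$, and the sign may depend on $j$.

Every character of $H_\ev\cong\GL_m(A)$ is a power of the determinant on the socle of $U$. The $l$-th power of this character is the determinant on $U$. So we can apply Lemma~\ref{top} with $\psi=\det_U^b\cdot\omega^k$ for some integers $b$ and $0\le k<l$, where $\omega$ is the principal minor on the socle of $U$. Then $\psi(\lambda)=t^{km(l-1)}$.

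Choose the weight vectors $E_i$ so that the first $d'=\dim\fs-\dim\fh^+$ of them lie in $\fs$, and put
\[
\xi=t^{-2}\sum_{i\le d'}\theta_iE_i+\sum_{i>d'}\theta_iE_i,\qquad g=(1+\xi)\lambda(t).
\]
As before, $gxg^{-1}$ is polynomial in $t$. So are the translates of $\Phi$ and its inverse, since $\lambda$ and the polar part of $1+\xi$ fix them. However, the exponent \eqref{pole} of $t$ in $s(g)$ becomes
\[
-2d'+\sum_j2j\dim\fh_j^++km(l-1)=-\tfrac12l(l-1)m^2+O(m).
\]
This is negative for large $m$, contradicting Lemma~\ref{saturated}(a).
\end{proof}

\end{document}
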